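\documentclass[11pt]{article}

\usepackage[margin=3.0cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{titlesec}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\titleformat*{\section}{\Large\scshape\centering}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

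\begin{document}
\title{Heisenberg-smooth operators of finite order:\\ the exact loss of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cordes' theorem and its Schatten-class analogs identify smooth symbols with Heisenberg-smooth operators. At finite order, derivatives are lost in both directions. We compute this loss for every Schatten exponent $1\le p\le\infty$ and every quantization matrix $\Phi\in\RR^{d\times d}$. It depends on $\Phi$ only through $\rk\Phi+\rk(I-\Phi)$. We also decide whether the critical order is attained, except in one trace class case that does not occur for any $\tau$-quantization. Along the way, we obtain (1) the exact growth of the constants comparing $L^p$ and Schatten norms of band-limited symbols and (2) a noncommutative version of the approximation lemma of Bourgain and Brezis.
\end{abstract}

\tableofcontents

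\section{Introduction}

The regularity of a pseudodifferential operator can be measured by differentiating its symbol, or by shifting the operator in phase space, as is done in quantum harmonic analysis \cite{Werner}. A theorem of Cordes says that both procedures give the same smooth objects. In this paper we ask how they compare when only finitely many derivatives are available. We first fix the notation.

Let $\HH=L^2(\RR^d)$. For $z=(x,\xi)\in\RR^{2d}$, the Weyl operators and the shifts of operators and functions are
\[
W_z\varphi(y)=e^{iy\cdot\xi-ix\cdot\xi/2}\varphi(y-x),\qquad \alpha_z(A)=W_zAW_z^*,\qquad \alpha_z(f)=f(\,\cdot-z).
\]
Each matrix $\Phi\in\RR^{d\times d}$ gives a quantization
\[
\op^\Phi(f)\varphi(x)=(2\pi)^{-d}\iint f(x-\Phi(x-y),\xi)\,e^{i\xi\cdot(x-y)}\varphi(y)\,dy\,d\xi ,
\]
which maps $\Sc'(\RR^{2d})$ bijectively onto the continuous operators $\Sc(\RR^d)\to\Sc'(\RR^d)$ and intertwines the shifts. Its inverse is denoted by $\sym^\Phi$. The choice $\Phi=\tau I$ is $\tau$-quantization, with the Kohn--Nirenberg rule at $\tau=0$ and the Weyl rule at $\tau=\frac12$. The phase space derivatives $\partial^\beta A=\op^\Phi(\partial^\beta\sym^\Phi A)$ are the weak derivatives of $z\mapsto\alpha_{-z}(A)$ at $0$, so they do not depend on $\Phi$. Writing $\TT^p$ for the Schatten classes, with $\TT^\infty=\mathcal L(\HH)$, the quantum Sobolev spaces \cite{FvL,Lafleche} are
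\[
W^{k,p}(\HH)=\{A:\ \partial^\beta A\in\TT^p\text{ for }|\beta|\le k\},\qquad \|A\|_{W^{k,p}}=\sum_{|\beta|\le k}\|\partial^\beta A\|_{\TT^p}.
\]
The theorem of Cordes \cite{Cordes} ($p=\infty$, $\Phi=0$), as extended by Fulsche and van Luijk \cite{FvL}, states that $\op^\Phi$ maps $\bigcap_kW^{k,p}(\RR^{2d})$ onto $\bigcap_kW^{k,p}(\HH)$. It rests on inclusions of the form
\begin{align}
\op^\Phi\big(W^{k,p}(\RR^{2d})\big)&\subset W^{m,p}(\HH),\tag{Op}\label{Op}\\
\sym^\Phi\big(W^{k,p}(\HH)\big)&\subset W^{m,p}(\RR^{2d}),\tag{Sym}\label{Sym}
\end{align}
that is, on Calder\'on--Vaillancourt estimates and their reverse. In \cite{FvL}, both inclusions are given with a loss of $k-m=2d+1$ derivatives for $p=\infty$, and of $2d$ derivatives for $p<\infty$ in Weyl quantization. To describe the true loss, put
\[
\kappa=\rk\Phi+\rk(I-\Phi),\qquad \nu=2d-\kappa=\dim\ker\Phi+\dim\ker(I-\Phi),
\]
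so that $0\le\nu\le d\le\kappa\le 2d$, and let
\[
\ell(p)=\begin{cases}\kappa\,(2/p-1),&1\le p\le2,\\ d\,(1-2/p),&2\le p\le\infty.\end{cases}
\]
The exponent conjugate to $p$ is denoted by $p'$.

\begin{maintheorem}
Let $\Phi\in\RR^{d\times d}$, $1\le p\le\infty$ and $k,m\in\NN_0$. The inclusion \eqref{Op} holds if $k-m>\ell(p)$ and fails if $k-m<\ell(p)$. The inclusion \eqref{Sym} holds if $k-m>\ell(p')$ and fails if $k-m<\ell(p')$. At the critical order we have:
\begin{center}\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
&\eqref{Op} with $k-m=\ell(p)$&\eqref{Sym} with $k-m=\ell(p')$\\ \hline
$p=1$&holds iff $\kappa\ge2$&holds if $\nu\ge2$; fails if $\nu=0$ or $d=1$\\
$1<p<2$&holds&holds iff $\nu\ge1$\\
$p=2$&holds&holds\\
$2<p<\infty$&holds iff $\nu\ge1$&holds\\
$p=\infty$&fails&fails
\end{tabular}
\end{center}
\end{maintheorem}

One case is missing from the table: we do not know whether \eqref{Sym} holds when $p=1$, $k-m=d$ and $\nu=1<d$. For $\Phi=\tau I$ one has $\nu\in\{0,d\}$, so the answer is complete for all $\tau$-quantizations. In Kohn--Nirenberg quantization, for example, each of the two inclusions is equivalent to
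\[
k-m\ge d\,|1-2/p|,
\]
where the inequality has to be strict if $p=\infty$ or $p=d=1$. Weyl quantization ($\kappa=2d$, $\nu=0$) loses twice as much in \eqref{Op} for $p<2$. For $p>2$ it has the same critical order but does not attain it. We work on $\RR^{2d}$ only and do not treat the other phase spaces considered in \cite{FvL}.

Let us compare this with earlier work. For $p=\infty$, the critical order $d$ in \eqref{Op} is classical; see Boulkhemair \cite{Boulkhemair} and the references there. In Weyl quantization, the positive statements of the theorem can also be assembled from known results, namely Toft's inclusions between Schatten classes and modulation spaces \cite{Toft}, the inclusions between modulation and Sobolev spaces \cite{KS,Toft}, and Bourgain's Hardy inequality \cite{Bourgain} for $p=1$. This route does not distinguish between different $\Phi$. In Kohn--Nirenberg quantization, the orders strictly above the critical one are accessible by interpolation and the Cordes--Kato method, which Arsu developed for Schatten classes \cite{Arsu1,Arsu2}. To our knowledge, the new parts are the formula for general $\Phi$, its sharpness in the whole range, and the role of $\nu$ at the critical order, including the critical estimates for $\nu\ge1$.

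A closely related problem comes from Fourier restriction for Schatten classes \cite{LS}: compare $\|\op^w(f)\|_{\TT^p}$ with $\|f\|_{L^p}$ when $\widehat f$ is supported in a ball of radius $R$. Improving a bound of M\"uller, Liu \cite{Liu} recently proved that both comparison constants are $O(R^{(2d+1+\varepsilon)|1-2/p|})$, and gave polynomial lower bounds with smaller exponents. Theorem \ref{thm:band} shows that the exact orders are $R^{\ell(p)}$ and $R^{\ell(p')}$.

The paper is organized as follows. Section \ref{sec:matrices} represents operators by matrices over a lattice in phase space. Section \ref{sec:band} treats band-limited symbols and settles all non-critical orders. Section \ref{sec:schatten} deals with the critical order for $1<p<\infty$, where fractional orders are allowed. Section \ref{sec:trace} contains the two critical trace class estimates; the second one needs a noncommutative form of a construction of Bourgain and Brezis \cite{BB}. The remaining counterexamples are in Section \ref{sec:counter}.

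\section{Operators as matrices over phase space}\label{sec:matrices}

We fix $\Phi$ and drop it from the notation. Both $L^p$ norms and Schatten norms are written $\|\cdot\|_p$. Implicit constants may depend on $d$, $\Phi$, the exponents, the orders of differentiation and fixed auxiliary functions. We write $\jb z=(1+|z|^2)^{1/2}$, $e_\zeta(z)=e^{i\zeta\cdot z}$ and $\varphi\otimes\psi=\jb{\,\cdot\,,\psi}\varphi$. By the closed graph theorem, each inclusion we study is equivalent to a norm estimate. Recall that
\begin{equation}\label{eq:planch}
\tr\big(\op(f)\op(h)^*\big)=(2\pi)^{-d}\jb{f,h}.
\end{equation}

Fourier multipliers act on operators by $b(D)A=\op(b(D)\sym A)$. If the convolution kernel $\check b$ is integrable, this is the convolution $\int\check b(z)\alpha_z(A)\,dz$, so $\|b(D)A\|_p\le\|\check b\|_1\|A\|_p$. We say that $f$ has \emph{bandwidth} $R\ge1$ if $\widehat f$ is supported in $\{|\zeta|\le R\}$. Fix a real $\chi\in C_c^\infty(\{|\zeta|<2\})$ which equals $1$ near the closed unit ball, and let
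\[
S_R=\chi(D/R),\qquad \Delta_0=S_1,\qquad \Delta_j=S_{2^j}-S_{2^{j-1}},\qquad\widetilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1},
\]
with $\Delta_{-1}=0$. Bernstein's inequalities only use convolutions with integrable kernels. They therefore hold for functions and operators $X$ alike:
\begin{equation}\label{eq:bern}
\|\Delta_jX\|_p\lesssim2^{-jk}\|X\|_{W^{k,p}},\qquad\|\Delta_jX\|_{W^{k,p}}\lesssim2^{jk}\|\Delta_jX\|_p .
\end{equation}

The numbers $\kappa$ and $\nu$ enter through two linear maps. For $\zeta=(a,b)\in\RR^{2d}$ put
\[
L_1\zeta=(-\Phi b,(I-\Phi^T)a),\qquad L_2\zeta=((I-\Phi)b,-\Phi^Ta).
\]
Both have rank $\kappa$. Since $L_1\zeta-L_2\zeta=(-b,a)$, their kernels intersect trivially.

\begin{lemma}\label{lem:cov}
We have $\op(e_\zeta\,\alpha_zf)=c\,W_{z+L_1\zeta}\op(f)W_{z+L_2\zeta}^*$, where $c=c(z,\zeta)$ is unimodular.
\end{lemma}
\begin{proof}
If $K(x,y)$ is the kernel of $\op(f)$, then the definition shows that $\op(e_\zeta f)$ has the kernel
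$e^{i(I-\Phi^T)a\cdot x}\,K(x+\Phi b,\,y-(I-\Phi)b)\,e^{i\Phi^Ta\cdot y}$.
This is the claim for $z=0$. The general case follows from $\op(\alpha_zf)=\alpha_z(\op f)$.
\end{proof}

We use Gabor matrices, a standard tool of time-frequency analysis \cite{Grochenig}. Write $\varphi_\lambda=W_\lambda\varphi$. If $\varphi\in\Sc(\RR^d)$ and $\Gamma\subset\RR^{2d}$ is a discrete subgroup, Schur's test for the Gram matrix gives the Bessel estimate
\begin{equation}\label{eq:bessel}
\Big\|\sum_{\lambda\in\Gamma}c_\lambda\varphi_\lambda\Big\|_2\lesssim\|c\|_{\ell^2}.
\end{equation}
Choose $g\in C_c^\infty((-\pi,\pi)^d)$ with $\sum_{x\in\ZZ^d}|g(\cdot-x)|^2=(2\pi)^{-d}$. By Parseval's identity for Fourier series, $\varphi\mapsto(\jb{\varphi,g_\lambda})_{\lambda\in\ZZ^{2d}}$ is an isometry. Hence the map sending $A$ to its matrix
\[
[A]_{\lambda\mu}=\jb{Ag_\mu,g_\lambda},\qquad\lambda,\mu\in\ZZ^{2d},
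\]
preserves products, adjoints and Schatten norms, and $A=\sum[A]_{\lambda\mu}\,g_\lambda\otimes g_\mu$. To a pair $(\lambda,\mu)$ we always associate its \emph{position} $z$ and its \emph{frequency} $\zeta$, defined by
\[
\lambda=z+L_1\zeta,\qquad\mu=z+L_2\zeta .
\]
This is a linear bijection, $|\zeta|=|\lambda-\mu|$, and the pairs $(z,\zeta)$ form a lattice in $\RR^{4d}$. With $G=\sym(g\otimes g)\in\Sc(\RR^{2d})$, Lemma \ref{lem:cov} and \eqref{eq:planch} yield
\begin{equation}\label{eq:packet}
\sym(g_\lambda\otimes g_\mu)=\bar c\,e_\zeta\,\alpha_zG,\qquad|[\op f]_{\lambda\mu}|=(2\pi)^{-d}|\jb{f,e_\zeta\,\alpha_zG}|.
\end{equation}
For a matrix $a$, we let $\delta^\beta a=((\lambda-\mu)^\beta a_{\lambda\mu})$ and $\delta_ia=((\lambda_i-\mu_i)a_{\lambda\mu})$.

\begin{lemma}\label{lem:der}
For $1\le p\le\infty$, $A\in W^{k,p}(\HH)$ and finitely supported matrices $a$,
\[
\sum_{|\beta|\le k}\|\delta^\beta[A]\|_p\lesssim\|A\|_{W^{k,p}},\qquad
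\Big\|\sum a_{\lambda\mu}\,g_\lambda\otimes g_\mu\Big\|_{W^{k,p}}\lesssim\sum_{|\beta|\le k}\|\delta^\beta a\|_p .
\]
\end{lemma}
\begin{proof}
Let $Z_1,\dots,Z_{2d}$ be the position and momentum operators. Up to order and unimodular factors, the commutators $[Z_i,\cdot\,]$ are the first phase space derivatives. From $Z_iW_\lambda=W_\lambda(Z_i+\lambda_i)$ we get
\[
[Z_i,\varphi_\lambda\otimes\psi_\mu]=(\lambda_i-\mu_i)\,\varphi_\lambda\otimes\psi_\mu+(Z_i\varphi)_\lambda\otimes\psi_\mu-\varphi_\lambda\otimes(Z_i\psi)_\mu
\]
for $\varphi,\psi\in\Sc(\RR^d)$. Iterate this identity. By \eqref{eq:bessel}, the analysis and synthesis maps of all windows that occur are bounded, and both estimates follow from the ideal property of $\TT^p$.
\end{proof}

The next lemma says that for $\nu>0$ the matrix of a bounded symbol cannot concentrate on a small cube of rows or columns.

\begin{lemma}\label{lem:spread}
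Let $f\in L^\infty(\RR^{2d})$, $t=[\op f]$ and $1\le r\le R$.
\begin{enumerate}[(1)]
\item For every cube $Q$ of side $r$,
\[
\sum_{\lambda\in Q}\ \sum_{|\mu-\lambda|\le R}\big(|t_{\lambda\mu}|^2+|t_{\mu\lambda}|^2\big)\lesssim(r/R)^\nu R^{2d}\|f\|_\infty^2 .
\]
\item If $f$ has bandwidth $R$, then $|t_{\lambda\mu}|\lesssim|\lambda-\mu|^{-2d-1}\|f\|_\infty$ for $|\lambda-\mu|\ge4R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider the pairs whose position $z$ lies in a unit cube with center $z_0$. The functions $\jb{\cdot-z_0}^{2d}e_\zeta\,\alpha_zG$ have inner products $O(\jb{\zeta-\zeta'}^{-2d-1})$, so they satisfy a Bessel estimate uniformly in $z_0$. Testing them against $\jb{\cdot-z_0}^{-2d}f\in L^2$ and using \eqref{eq:packet}, we see that these pairs contribute $O(\|f\|_\infty^2)$. All positions occurring in the sum lie in $\{q-L_i\zeta:q\in Q,\ |\zeta|\le R,\ i=1,2\}$. As $\rk L_i=\kappa$, this set is covered by $O(r^\nu R^\kappa)$ unit cubes.

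(2) We have $|\jb{f,e_\zeta\alpha_zG}|\le\|f\|_\infty\|S_R(e_\zeta G)\|_1$. For $|\zeta|\ge4R$, every derivative of $\chi(\cdot/R)\widehat G(\cdot-\zeta)$ has $L^1$ norm $O(|\zeta|^{-N})$ for each $N$. Thus $\|S_R(e_\zeta G)\|_1=O(|\zeta|^{-N})$.
\end{proof}

\section{Band-limited symbols and the loss of derivatives}\label{sec:band}

We begin with two upper bounds.

\begin{lemma}\label{lem:infty}
If $f$ has bandwidth $R$, then $\|\op f\|_\infty\lesssim R^d\|f\|_\infty$.
\end{lemma}
\begin{proof}
Tile $\RR^{2d}$ by cubes of side $R$. The part of $[\op f]$ with $|\lambda-\mu|\le4R$ is a block matrix with $O(1)$ nonzero blocks in each row and column. By Lemma \ref{lem:spread}(1), each block has Hilbert--Schmidt norm $O(R^d\|f\|_\infty)$. The remaining part has norm $O(\|f\|_\infty)$ by Lemma \ref{lem:spread}(2) and Schur's test.
\end{proof}

For $p\le2$ we need adapted coordinates. Choose a basis $\zeta_1,\dots,\zeta_{2d}$ of $\RR^{2d}$ whose first $\nu$ vectors span $\ker L_2$ and whose last $\nu$ vectors span $\ker L_1$. Write
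\[
(\zeta_i\cdot z)_{i=1}^{2d}=(u,w,v)\in\RR^\nu\times\RR^{2d-2\nu}\times\RR^\nu ,
\]
omitting variables of dimension zero. Both $(u,w)$ and $(w,v)$ range over $\RR^\kappa$. Let $\|F\|_{\ell^pL^2}^p=\sum_Q\|F\|_{L^2(Q)}^p$, where $Q$ runs over the unit lattice cubes, and define
\[
\|f\|_{X_p}^p=\int\|f(\cdot,\cdot,v)\|_{\ell^pL^2(\RR^\kappa)}^p\,dv,\qquad
\|f\|_{X_p'}^p=\int\|f(u,\cdot,\cdot)\|_{\ell^pL^2(\RR^\kappa)}^p\,du .
\]
Translations are uniformly bounded on these spaces, so convolutions with finite measures are bounded as well.

\begin{lemma}\label{lem:mixed}
For $1\le p\le2$ and $R\ge1$ we have $\|\op(S_Rf)\|_p\lesssim R^{\ell(p)/2}\|f\|_{X_p}$. The same holds with $X_p'$ in place of $X_p$.
\end{lemma}
\begin{proof}
The two statements have the same proof. Since $X_p=L^p(\RR^\nu\times\ZZ^\kappa;L^2([0,1]^\kappa))$ and $X_2=L^2$, complex interpolation reduces the first one to $p=1$.

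Let $F(u,w)$ and $H(v)$ be smooth and supported in cubes of side $2$. After a shift, these cubes are centered at the origin. Expanding in Fourier series, we get
\[
FH=\sum_{c\in\ZZ^{2d-2\nu}}e^{ic\cdot w}f_c,\qquad f_c=\vartheta\sum_{a\in\ZZ^\nu}\widehat F(a,c)e^{ia\cdot u}\sum_{b\in\ZZ^\nu}\widehat H(b)e^{ib\cdot v},
\]
where $\vartheta\in C_c^\infty((-\pi,\pi)^{2d})$ is fixed and equals $1$ on $[-1,1]^{2d}$. By Lemma \ref{lem:cov}, the factor $e^{ic\cdot w}$ does not change trace norms. The factor $e^{ia\cdot u}$ multiplies the operator from the left by a unitary $U_a$, and $e^{ib\cdot v}$ multiplies it from the right by a unitary $V_b^*$. Therefore
\[
\op(f_c)=\sum_{\lambda,\mu}[\op\vartheta]_{\lambda\mu}\Big(\sum_a\widehat F(a,c)U_ag_\lambda\Big)\otimes\Big(\sum_b\overline{\widehat H(b)}V_bg_\mu\Big).
\]
Up to phases, the $U_a$ enumerate the Weyl operators of a discrete subgroup, because $L_1$ is injective on $\ker L_2$. The same is true for the $V_b$. The entries of $[\op\vartheta]$ are absolutely summable by \eqref{eq:packet}. So \eqref{eq:bessel} gives $\|\op f_c\|_1\lesssim\|\widehat F(\cdot,c)\|_{\ell^2}\|H\|_2$. We sum over $c$, using the Cauchy--Schwarz inequality and $\sum_c\jb{c/R}^{-4d}\lesssim R^{2d-2\nu}$. Removing the support condition by smooth partitions of unity, we arrive at
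\begin{equation}\label{eq:tensor}
\|\op(FH)\|_1\lesssim R^{d-\nu}\,\|H\|_{\ell^1L^2}\sum_{|\beta|\le2d}R^{-|\beta|}\|\partial^\beta F\|_{\ell^1L^2}.
\end{equation}
Now let $h=S_Rf$. Then $h(u,w,v)=\int h(u,w,v')H_R(v-v')\,dv'$, where $H_R=R^\nu H_1(R\,\cdot)$ for a suitable fixed Schwartz function $H_1$. We have $\|H_R\|_{\ell^1L^2}\lesssim R^{\nu/2}$ and $\|\partial^\beta h\|_{X_1}\lesssim R^{|\beta|}\|f\|_{X_1}$. Integrating \eqref{eq:tensor} over $v'$ gives $\|\op h\|_1\lesssim R^{d-\nu/2}\|f\|_{X_1}$, and $d-\nu/2=\kappa/2$.
\end{proof}

The lower bounds come from concentrated bumps and from random operators of rank one. We state both examples in a form that can be used again in Section \ref{sec:counter}.

\begin{lemma}\label{lem:bump}
Let $\psi\in\Sc(\RR^{2d})$ and $T_R=R^\kappa\op(\psi(R\,\cdot))$. Then $\sup_{R\ge1}\|T_R\|_\infty<\infty$. If $\int\psi=0$, then $T_R\to0$ strongly as $R\to\infty$.
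\end{lemma}
\begin{proof}
The kernel of $\op(\psi(R\,\cdot))$ is $K(x,y)=R^{-d}\Psi(R(x-\Phi\eta),\eta/R)$, where $\eta=x-y$ and $\Psi$ is a Schwartz function. Splitting $\eta$ along $\ker\Phi$ and its orthogonal complement, we find $\sup_x\int|K|\,dy\lesssim R^{-2\rk\Phi}$. Since $x-\Phi\eta=y+(I-\Phi)\eta$, we also have $\sup_y\int|K|\,dx\lesssim R^{-2\rk(I-\Phi)}$. Schur's test gives the first claim.

By \eqref{eq:packet} and integration by parts, for every $N$,
\[
|[T_R]_{\lambda\mu}|=(2\pi)^{-d}R^{-\nu}\Big|\int\psi(y)e^{-i\zeta\cdot y/R}\,\overline{G(y/R-z)}\,dy\Big|\lesssim R^{-\nu}\jb{\mu-L_2\zeta}^{-N}\jb{\zeta/R}^{-N}.
\]
Fix $\mu$. As $\lambda$ runs over $\ZZ^{2d}$, so does $\zeta$, and summation gives $\|T_Rg_\mu\|_2^2\lesssim R^{-\nu}$. This tends to zero if $\nu\ge1$. If $\nu=0$, then $L_2$ is invertible and each integral tends to $\overline{G(-z)}\int\psi=0$, so $T_Rg_\mu\to0$ by dominated convergence. Finally, the $g_\mu$ span a dense subspace.
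\end{proof}

From now on, $\epsilon_\lambda$ and $\epsilon_\mu'$ denote independent random signs.

\begin{lemma}\label{lem:random}
Let $b_R$, $R\ge1$, be smooth functions supported in $\{|\zeta|\le2R\}$, with $\sup_R\|\partial^\beta b_R\|_\infty<\infty$ for all $\beta$ and $\|b_R\|_2\to\infty$. For large $R$ there is a rank-one operator $A$ with Schwartz symbol and $\|A\|_1\lesssim R^{2d}$, such that $|b_R(D)\sym A|\gtrsim\|b_R\|_2$ on a set of measure $\gtrsim R^{2d}$.
\end{lemma}
\begin{proof}
Put $u_{\lambda\mu}=b_R(D)\sym(g_\lambda\otimes g_\mu)$. The functions $\sym(g_\lambda\otimes g_\mu)$ form a tight frame of $L^2(\RR^{2d})$. Hence $\sum|u_{\lambda\mu}(y)|^2=c_d\|b_R\|_2^2$ for every $y$, with $c_d>0$. By \eqref{eq:packet}, $|u_{\lambda\mu}(y)|$ is a constant multiple of
\[
\Big|\int b_R(\zeta+\eta)\widehat G(\eta)e^{i\eta\cdot(y-z)}\,d\eta\Big|\lesssim\jb{y-z}^{-N}\jb{(|\zeta|-2R)_+}^{-N}.
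\]
For $|y|\le R$, the pairs with $|z|+|\zeta|\ge8R$ thus contribute $O(1)$ to the sum. All other pairs satisfy $|\lambda|,|\mu|\le C_0R$ for a constant $C_0$. Let
\[
A=\Big(\sum_{|\lambda|\le C_0R}\epsilon_\lambda g_\lambda\Big)\otimes\Big(\sum_{|\mu|\le C_0R}\epsilon'_\mu g_\mu\Big),\qquad X(y)=b_R(D)\sym A(y).
\]
Then $\|A\|_1\lesssim R^{2d}$ by \eqref{eq:bessel}, and $\EE|X(y)|^2\gtrsim\|b_R\|_2^2$ for $|y|\le R$ and large $R$. Khintchine's inequality, applied in each set of signs, gives $\EE|X(y)|^4\le9(\EE|X(y)|^2)^2$. By the Paley--Zygmund inequality, $|X(y)|\gtrsim\|b_R\|_2$ with probability bounded below. Integrating over $|y|\le R$, we find a suitable choice of signs.
\end{proof}

\begin{theorem}\label{thm:band}
Let $1\le p\le\infty$. Denote by $C_p(R)$ and $C_p'(R)$ the best constants in
\[
\|\op f\|_p\le C_p(R)\|f\|_p,\qquad\|f\|_p\le C_p'(R)\|\op f\|_p
\]
for symbols of bandwidth $R\ge1$. Then $C_p(R)\asymp R^{\ell(p)}$ and $C_p'(R)\asymp R^{\ell(p')}$.
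\end{theorem}
\begin{proof}
If $f$ has bandwidth $R$ and $h$ is a Schwartz function, then $h$ may be replaced by $S_Rh$ on both sides of \eqref{eq:planch}. By duality,
\begin{equation}\label{eq:dual}
C_p'(R)\lesssim C_{p'}(2R),\qquad C_p(R)\lesssim C'_{p'}(2R).
\end{equation}
So it is enough to study $C_p(R)$. A reproducing formula in the variables $(u,w)$, like the one used for $v$ in Lemma \ref{lem:mixed}, shows $\|f\|_{X_1}\lesssim R^{\kappa/2}\|f\|_1$ for $f$ of bandwidth $R$. That lemma now gives $C_1(R)\lesssim R^\kappa$. We also have $C_2(R)\lesssim1$, and $C_\infty(R)\lesssim R^d$ by Lemma \ref{lem:infty}. Interpolating $\op\circ S_R$ yields all upper bounds.

It suffices to prove the lower bounds for large $R$. Let $p\le2$ and $f=\psi(R\,\cdot)$, where $\psi\ne0$ is a Schwartz function of bandwidth $1$. Lemma \ref{lem:bump} gives
\[
R^{-2d}\lesssim\|\op f\|_2^2\le\|\op f\|_p^p\,\|\op f\|_\infty^{2-p}\lesssim R^{-\kappa(2-p)}\|\op f\|_p^p .
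\]
As $\|f\|_p^p\asymp R^{-2d}$, we get $C_p(R)\gtrsim R^{\ell(p)}$. For $p\ge2$, apply Lemma \ref{lem:random} with $b_R=\chi(\cdot/R)$. Then $\|S_R\sym A\|_{p'}\gtrsim R^{d+2d/p'}$ and $\|S_RA\|_{p'}\lesssim R^{2d}$. So $C'_{p'}(2R)\gtrsim R^{\ell(p)}$, and \eqref{eq:dual} finishes the proof.
\end{proof}

For Weyl quantization, this identifies the exponents introduced in \cite{Liu} as $\gamma_{d,p}=\ell(p)$ and $\eta_{d,p}=\ell(p')$, with $\kappa=2d$. We write $H^{s,p}=\jb D^{-s}L^p(\RR^{2d})$ for the Bessel potential spaces.

\begin{corollary}\label{cor:noncrit}
The non-critical statements of the Main Theorem are true. Moreover, for $1<p<\infty$, the inclusion $\op(H^{s,p})\subset\TT^p$ holds if $s>\ell(p)$ and fails if $s<\ell(p)$.
\end{corollary}
\begin{proof}
The case $p=2$ is \eqref{eq:planch}, so let $p\ne2$. Theorem \ref{thm:band} and \eqref{eq:bern} give $\|\Delta_j\op f\|_{W^{m,p}}\lesssim2^{j(m+\ell(p)-k)}\|f\|_{W^{k,p}}$, which is summable if $k-m>\ell(p)$. Conversely, \eqref{Op} implies
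\[
\|\Delta_j\op f\|_p\lesssim2^{-jm}\|\op(\widetilde\Delta_jf)\|_{W^{m,p}}\lesssim2^{j(k-m)}\|f\|_p .
\]
Thus $2^{J\ell(p)}\lesssim C_p(2^J)\lesssim\sum_{j\le J}2^{j(k-m)}$ for all $J$. Since $\ell(p)>0$, this forces $k-m\ge\ell(p)$. The arguments for \eqref{Sym} and for $H^{s,p}$ are the same.
\end{proof}

\section{The critical order in reflexive Schatten classes}\label{sec:schatten}

In this section $1<p<\infty$. We use the following known fact: if $b$ is smooth and $|\partial^\beta b(\zeta)|\le C_\beta\jb\zeta^{-|\beta|}$ for all $\beta$, then $b(D)$ is bounded on $\TT^p$, with a bound depending only on $p$, $d$ and the $C_\beta$. This is Mikhlin's theorem with values in the UMD space $\TT^p$ \cite[Ch.~5]{HNVW}, transferred to the isometric action $\alpha$ \cite{CW}. As for functions, it implies
\begin{equation}\label{eq:lift}
W^{k,p}(\HH)=\jb D^{-k}\TT^p .
\end{equation}
With $A_j=\Delta_jA$, we also have the Littlewood--Paley estimates
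\begin{align}
\|A\|_p^p&\lesssim\sum_j\|A_j\|_p^p&&(p\le2),\label{eq:LP1}\\
\|A\|_p^2&\lesssim\Big\|\sum_jA_j^*A_j\Big\|_{p/2}+\Big\|\sum_jA_jA_j^*\Big\|_{p/2}&&(p\ge2).\label{eq:LP2}
\end{align}
For \eqref{eq:LP1}, interpolate $(B_j)\mapsto\sum\widetilde\Delta_jB_j$ between $p=1$ and $p=2$. For \eqref{eq:LP2}, let $i$ and $j$ run over one residue class modulo $3$. Then $\sum A_j=(\sum\epsilon_i\widetilde\Delta_i)(\sum\epsilon_jA_j)$, and the multipliers $\sum\epsilon_i\widetilde\Delta_i$ are uniformly bounded. The noncommutative Khintchine inequality \cite{LP} bounds $\EE\|\sum\epsilon_jA_j\|_p^2$ by the right-hand side of \eqref{eq:LP2}.

For $p<2$ we combine Lemma \ref{lem:mixed} with a version of Jawerth's embedding on slices. The level set argument follows the idea of Vyb\'iral's proof of that embedding \cite{Vybiral}.

\begin{proposition}\label{prop:small}
If $1<p<2$ and $s=\ell(p)$, then $\|\op f\|_p\lesssim\|f\|_{H^{s,p}}$.
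\end{proposition}
\begin{proof}
Let $h_j=2^{js}\Delta_jf$, and let $F$ be the Hardy--Littlewood maximal function of $\jb D^sf$. The kernel of $2^{js}\Delta_j\jb D^{-s}$ is $O(2^{2dj}\jb{2^jz}^{-2d-1})$. Hence $|h_j(z)|\le CF(z')$ whenever the coordinates $(u,w,v)$ of $z$ and $z'$ differ by at most $2^{-j}$. By \eqref{eq:LP1}, Lemma \ref{lem:mixed} and $sp/2=\kappa(1-p/2)$,
\[
\|\op f\|_p^p\lesssim\sum_j2^{-j\kappa(1-p/2)}\|h_j\|_{X_p}^p .
\]
Fix $v$ and a unit lattice cube $Q\subset\RR^\kappa$, and let $\Omega_i=Q\cap\{F(\cdot,\cdot,v)>2^i\}$ for $i\in\ZZ$. If $|h_j(\cdot,\cdot,v)|>C2^i$ at a point of $Q$, then the dyadic cube of side $2^{-j}$ around that point lies in $\Omega_i$. Since $p/2\le1$, it follows that
\[
\|h_j(\cdot,\cdot,v)\|_{L^2(Q)}^p\lesssim\sum_{i:\,|\Omega_i|\ge2^{-j\kappa}}2^{ip}|\Omega_i|^{p/2}.
\]
Multiply by $2^{-j\kappa(1-p/2)}$ and sum over $j$. For fixed $i$, the geometric series in $j$ is $O(|\Omega_i|^{1-p/2})$. The total is therefore $\lesssim\sum_i2^{ip}|\Omega_i|\lesssim\int_QF(\cdot,\cdot,v)^p$. Summing over $Q$ and integrating over $v$, we get $\|\op f\|_p\lesssim\|F\|_p\lesssim\|f\|_{H^{s,p}}$.
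\end{proof}

For $p>2$ and $\nu\ge1$, Lemma \ref{lem:spread} makes operators of very different bandwidths almost orthogonal.

\begin{lemma}\label{lem:bilinear}
Let $f$ and $h$ have bandwidths $r$ and $R$, where $r\le R$. For $B\in\{\op f,(\op f)^*\}$ and $A\in\{\op h,(\op h)^*\}$ we have
$\|BA\|_2\lesssim(r/R)^{\nu/2}R^d\,\|f\|_2\|h\|_\infty$.
\end{lemma}
\begin{proof}
Let $\tau_\lambda$ be the $\ell^2$ norm of row $\lambda$ of $[A]$. The two parts of Lemma \ref{lem:spread} give $\sum_{\lambda\in Q}\tau_\lambda^2\lesssim(r/R)^\nu R^{2d}\|h\|_\infty^2$ for all cubes $Q$ of side $r$. The squared $\ell^2$ norm of row $\gamma$ of $[B][A]$ is at most
\[
\Big(\sum_\lambda|[B]_{\gamma\lambda}|\,\tau_\lambda\Big)^2\le\sum_\lambda|[B]_{\gamma\lambda}|^2\Big\langle\frac{\gamma-\lambda}r\Big\rangle^{4d}\cdot\sum_\lambda\tau_\lambda^2\Big\langle\frac{\gamma-\lambda}r\Big\rangle^{-4d}.
\]
The second factor is $O((r/R)^\nu R^{2d}\|h\|_\infty^2)$. By Lemma \ref{lem:der}, the sum of the first factor over $\gamma$ is $\lesssim\sum_{k\le2d}r^{-2k}\|f\|_{W^{k,2}}^2\lesssim\|f\|_2^2$.
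\end{proof}

\begin{proposition}\label{prop:large}
If $\nu\ge1$, $2<p<\infty$ and $s=\ell(p)$, then $\|\op f\|_p\lesssim\|f\|_{H^{s,p}}$.
\end{proposition}
\begin{proof}
For $i\le j$, consider the sesquilinear map $(f,h)\mapsto\op(\widetilde\Delta_if)^*\op(\widetilde\Delta_jh)$. Let $p_1,p_2\in[2,\infty]$ and $1/p_3=1/p_1+1/p_2$. By Theorem \ref{thm:band} and H\"older's inequality, its norm as a map $L^{p_1}\times L^{p_2}\to\TT^{p_3}$ is $O(2^{i\ell(p_1)+j\ell(p_2)})$. At $(p_1,p_2)=(2,\infty)$, Lemma \ref{lem:bilinear} improves this by the factor $2^{-(j-i)/2}$. The point $(1/p,1/p)$ is interior to the square $[0,\frac12]^2$, so it is a proper convex combination of $(\frac12,0)$ and another point of the square. Bilinear complex interpolation therefore gives a gain $2^{-\varepsilon(j-i)}$ at $(p,p)$, for some $\varepsilon>0$. The same argument applies with the adjoint on the second factor.

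By density, we may assume that $f$ is a band-limited Schwartz function. Put $A_j=\op(\Delta_jf)$ and $c_j=2^{js}\|\Delta_jf\|_p$. Taking adjoints to cover $i>j$, we have shown that
\[
\|A_i^*A_j\|_{p/2}+\|A_iA_j^*\|_{p/2}\lesssim2^{-\varepsilon|i-j|}c_ic_j .
\]
If $V$ is the column with entries $A_j$, then $V^*V=\sum A_j^*A_j$ has the same Schatten norms as the block matrix $VV^*=(A_iA_j^*)_{i,j}$. Splitting the latter into its diagonals gives
\[
\Big\|\sum_jA_j^*A_j\Big\|_{p/2}\le\sum_{l\in\ZZ}\Big(\sum_j\|A_{j+l}A_j^*\|_{p/2}^{p/2}\Big)^{2/p}\lesssim\|c\|_{\ell^p}^2 .
\]
The same bound holds for $\sum A_jA_j^*$. Now \eqref{eq:LP2} and the classical embedding $H^{s,p}\subset B^s_{p,p}$ for $p\ge2$ give $\|\op f\|_p\lesssim\|c\|_{\ell^p}\lesssim\|f\|_{H^{s,p}}$.
\end{proof}

To see that $\nu\ge1$ is needed, we use sums of wave packets with separated positions.

\begin{lemma}\label{lem:sep}
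Let $1<q<\infty$, $s\in\RR$ and $\eta>0$. Let $a$ be a finitely supported matrix such that the positions of its nonzero entries have mutual distances at least $\eta$. Then $A=\sum\epsilon_\lambda\epsilon_\mu'a_{\lambda\mu}\,g_\lambda\otimes g_\mu$ satisfies
\[
\EE\|\sym A\|_{H^{s,q}}^q\gtrsim\sum_{|\lambda-\mu|\ge C}|\lambda-\mu|^{sq}|a_{\lambda\mu}|^q,
\]
with constants independent of $a$. For $q=1$ and $s\in\NN_0$, the same holds with $W^{s,1}$ in place of $H^{s,q}$.
\end{lemma}
\begin{proof}
Choose a ball $U$ of diameter less than $\eta$ on which $|G|$ is bounded below. By dominated convergence on the Fourier side, $\jb\zeta^{-s}e_{-\zeta}\jb D^s(e_\zeta G)\to G$ uniformly as $|\zeta|\to\infty$. So $|\jb D^s(e_\zeta G)|\gtrsim|\zeta|^s$ on $U$ for $|\zeta|\ge C$. For $s\in\NN_0$, the Leibniz rule gives the same bound for $\sum_{|\beta|\le s}|\partial^\beta(e_\zeta G)|$. The products $\epsilon_\lambda\epsilon_\mu'$ are unimodular and orthonormal, so $\EE|\sum\epsilon_\lambda\epsilon_\mu'x_{\lambda\mu}|^q\ge\max|x_{\lambda\mu}|^q$ for all scalars $x_{\lambda\mu}$. Use \eqref{eq:packet} and integrate over the disjoint balls $z+U$.
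\end{proof}

\begin{theorem}\label{thm:reflexive}
Let $1<p<\infty$ and $s\in\RR$. Then $\op(H^{s,p})\subset\TT^p$ if and only if $s\ge\ell(p)$, where the inequality has to be strict when $p>2$ and $\nu=0$. The Main Theorem holds for $1<p<\infty$.
\end{theorem}
\begin{proof}
In view of Corollary \ref{cor:noncrit} and Propositions \ref{prop:small} and \ref{prop:large}, the first claim needs only a counterexample for $\nu=0$, $p>2$ and $s=\ell(p)$. Put $q=p'<2$. By duality, the inclusion would imply $\|\sym A\|_{H^{-s,q}}\lesssim\|A\|_q$. Let $a_{\lambda0}=|\lambda|^{-d}$ for $1\le|\lambda|\le N$, and let all other entries vanish. The positions $z=-L_2\zeta$ are separated because $L_2$ is invertible. The operator $A$ of Lemma \ref{lem:sep} has rank one, so $\|A\|_q\lesssim(\log N)^{1/2}$ by \eqref{eq:bessel}. Since $(s+d)q=2d$, the lemma gives $\EE\|\sym A\|_{H^{-s,q}}^q\gtrsim\log N$ for large $N$. This is a contradiction.

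By \eqref{eq:lift}, the inclusion \eqref{Op} says that $\op\circ\jb D^{m-k}:L^p\to\TT^p$ is bounded. Likewise, \eqref{Sym} says that $\jb D^{m-k}\circ\sym:\TT^p\to L^p$ is bounded. Up to a constant, the adjoint of the latter map is $\op\circ\jb D^{m-k}:L^{p'}\to\TT^{p'}$. So the second claim follows from the first.
\end{proof}

\section{The critical order in the trace class}\label{sec:trace}

For \eqref{Op} we use a refinement of the Sobolev inequality due to Kolyada \cite{Kolyada}; see also \cite{Bourgain,PW}. It states that $W^{1,1}(\RR^n)\subset B^{1-n(1-1/q)}_{q,1}(\RR^n)$ for $n\ge2$ and $1<q<n/(n-1)$. Applying it to derivatives and using Bernstein's inequality, we get
\begin{equation}\label{eq:kolyada}
\sum_j2^{jn/2}\|\Delta_jF\|_2\lesssim\|F\|_{W^{n,1}(\RR^n)},\qquad n\ge2,
\end{equation}
where the $\Delta_j$ are now the Littlewood--Paley operators on $\RR^n$.

\begin{theorem}\label{thm:traceop}
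If $\kappa\ge2$, then \eqref{Op} holds for $p=1$ and $k-m=\kappa$.
\end{theorem}
\begin{proof}
Since $\op$ commutes with derivatives, we may take $m=0$. By a partition of unity and covariance, we may assume that $f$ is supported in the unit ball. Let $\Pi_j$ and $\Pi_j'$ be the analogs of $S_{2^j}$ on $\RR^\kappa$, acting in the variables $(u,w)$ and $(w,v)$, respectively. With $\Pi_{-1}=\Pi_{-1}'=0$, telescoping $\Pi_j\Pi_j'f$ gives
\[
f=\sum_{j\ge0}\Big(\Pi_j'(\Pi_j-\Pi_{j-1})f+\Pi_{j-1}(\Pi_j'-\Pi_{j-1}')f\Big).
\]
Both terms with index $j$ have bandwidth $O(2^j)$. By Lemma \ref{lem:mixed},
\[
\|\op f\|_1\lesssim\sum_j2^{j\kappa/2}\Big(\|(\Pi_j-\Pi_{j-1})f\|_{X_1}+\|(\Pi_j'-\Pi_{j-1}')f\|_{X_1'}\Big).
\]
If $F$ is supported in a fixed ball of $\RR^\kappa$, the rapid decay of the kernel of $\Delta_j$ gives $\|\Delta_jF\|_{\ell^1L^2}\lesssim\|\Delta_jF\|_2+2^{-j\kappa}\|F\|_1$. Apply this and \eqref{eq:kolyada}, with $n=\kappa$, to the slices $f(\cdot,\cdot,v)$ and $f(u,\cdot,\cdot)$. Integrating over the remaining variable yields $\|\op f\|_1\lesssim\|f\|_{W^{\kappa,1}}$.
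\end{proof}

For \eqref{Sym} we need a counterpart of \eqref{eq:kolyada} for matrices. Let $n\ge1$. Until the end of Theorem \ref{thm:hardy}, matrices are indexed by $\ZZ^n$, $|\cdot|$ is the maximum norm, and a cube of side $r\in\NN$ has $r^n$ points. We write $P_Q$ for the projection onto $\ell^2(Q)$ and $\circ$ for the entrywise product. A matrix has \emph{width} $R$ if it vanishes for $|\lambda-\mu|>R$. Given a matrix $f$, let $f_0$ be its part with $|\lambda-\mu|\le1$, and for $j\ge1$ let $f_j$ be its part with $2^{j-1}<|\lambda-\mu|\le2^j$. Put $\rho(s)=2^{-3s/4}(1+|s|)^{-2}$ for $s\in\ZZ$ and
\[
\|f\|_{(i)}=\sup_{Q\text{ of side }2^i}\max\{\|P_Qf\|_2,\|fP_Q\|_2\},\qquad\|f\|_Y=\sup_{0\le i\le j}\frac{\|f_j\|_{(i)}}{\rho(j-i)} .
\]
These norms are invariant under adjoints and monotone in the absolute values of the entries. We will use
\begin{equation}\label{eq:rho}
\|f\|_{(i+1)}\le2^{n/2}\|f\|_{(i)},\qquad\sum_{l=i}^j\rho(l-i)\rho(j-l)\lesssim\rho(j-i).
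\end{equation}
Finally, let $\theta_{\lambda\mu}=(\lambda_1-\mu_1)/|\lambda-\mu|$ for $\lambda\ne\mu$, and $\theta_{\lambda\lambda}=0$.

The next lemma is modeled on Bourgain and Brezis \cite{BB}, who approximate a function by a bounded one with an error that is small in one direction. The recursion with anisotropic majorants along arithmetic progressions of scales is theirs. For matrices, we build the majorants by pinching and operator monotonicity, and we need an additional induction to control rows and columns together.

\begin{lemma}\label{lem:BB}
For every $\eta>0$ there is a constant $C_\eta$ with the following property. For each finitely supported matrix $f$ there is a finitely supported matrix $h$ with
\[
\|h\|_\infty\le C_\eta\|f\|_Y,\qquad\|\theta\circ(f-h)\|_Y\le\eta\|f\|_Y .
\]
Here $\|h\|_\infty$ is the operator norm on $\ell^2(\ZZ^n)$.
\end{lemma}
\begin{proof}
In this proof, implicit constants depend only on $n$.

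\emph{Step 1: Reductions.} Taking real and imaginary parts, we may assume that $f$ is self-adjoint. Consider the $2^n$ partitions of $\ZZ^n$ into cubes of side $2^{j+1}$ which arise from one such partition by shifts in $\{0,2^j\}^n$. Any two points with $|\lambda-\mu|\le2^j$ share a cube in one of them. Assign each unordered pair in the support of $f_j$ to such a partition. This splits $f$ into $2^n$ self-adjoint matrices of no larger $Y$-norm. We may thus assume that each $f_j$ is block diagonal for a partition $\mathcal P_j$ into cubes of side $2^{j+1}$. Let $\sigma\ge1$ be an integer and normalize
\[
\|f\|_Y=\varepsilon2^{-\sigma/2},
\]
where $0<\varepsilon\le2^{-n/2}$ will be chosen depending only on $n$.

\emph{Step 2: Majorants.} Cut each cube of $\mathcal P_j$ into at most $2^\sigma$ slabs $\Sigma$ of thickness $\max\{1,2^{j+1-\sigma}\}$ in the first coordinate, and put
\[
\omega_j=\Big(2^\sigma\sum_\Sigma P_\Sigma f_j^2P_\Sigma\Big)^{1/2}.
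\]
For $x$ supported in a cube of $\mathcal P_j$, the Cauchy--Schwarz inequality gives $\|f_jx\|^2\le2^\sigma\sum_\Sigma\|f_jP_\Sigma x\|^2$. Hence $f_j^2\le\omega_j^2$. The square root is operator monotone, so $-\omega_j\le f_j\le\omega_j$. The matrices $\omega_j^2$ and $2^\sigma f_j^2$ have the same diagonal, and therefore
\begin{equation}\label{eq:omega}
\|\omega_j\|_{(i)}=2^{\sigma/2}\|f_j\|_{(i)}\le\varepsilon\rho(j-i),\qquad0\le i\le j.
\end{equation}
Moreover, $\omega_j$ is block diagonal with respect to the slabs. So it has width $2^{j+1}$, it vanishes for $|\lambda_1-\mu_1|>2^{j+1-\sigma}$, and $\|\omega_j\|_\infty\le\|\omega_j\|_{(j+1)}\le1$.

\emph{Step 3: The recursion.} Let $H_j=0$ for $j<0$. For $j\ge0$ define the self-adjoint matrices
\begin{align*}
H_j&=(1-\omega_j)H_{j-\sigma}(1-\omega_j)+f_j,\\
E_j&=f_j+H_{j-\sigma}-H_j=\omega_jH_{j-\sigma}(1-\omega_j)+H_{j-\sigma}\omega_j .
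\end{align*}
By induction, $\pm H_j\le(1-\omega_j)^2+\omega_j\le1$, so $\|H_j\|_\infty\le1$. Also by induction, $H_j$ and $E_j$ have width $2^{j+3}$. In particular, $H_{j-\sigma}$ has width $2^{j+3-\sigma}$, which implies
\begin{equation}\label{eq:thin}
(E_j)_{\lambda\mu}=0\quad\text{for }|\lambda_1-\mu_1|>2^{j+4-\sigma}.
\end{equation}
Choose $J$ such that $f_j=0$, and hence $E_j=0$, for $j\ge J$. Put $h=H_J+\dots+H_{J+\sigma-1}$. Then $h$ is finitely supported and $\|h\|_\infty\le\sigma$. Telescoping in each residue class modulo $\sigma$ gives $f-h=\sum_jE_j$.

\emph{Step 4: Size of the errors.} We claim that, for suitable $K$ and $\varepsilon$ depending only on $n$,
\begin{equation}\label{eq:E}
\|E_j\|_{(i)}\le K\varepsilon\rho(j-i),\qquad0\le i\le j.
\end{equation}
We use induction on $j$. Let $Q$ have side $2^i$. As $E_j$ is self-adjoint, it suffices to bound $\|P_QE_j\|_2$. By \eqref{eq:omega}, the term $\omega_jH_{j-\sigma}(1-\omega_j)$ contributes at most $\varepsilon\rho(j-i)$. For the other term, note that if $i\le l\le j$ and $B$ has width $2^{l+3}$, then $P_QB=P_QBP_{Q'}$ for a cube $Q'$ of side $2^{l+5}$. So \eqref{eq:rho} and \eqref{eq:omega} give
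\begin{equation}\label{eq:product}
\|P_QB\omega_j\|_2\lesssim\|P_QB\|_\infty\,\varepsilon\rho(j-l).
\end{equation}
Let $l_0$ be the largest integer with $l_0\le\min\{i,j-\sigma\}$ and $l_0\equiv j\pmod\sigma$. Then
\[
H_{j-\sigma}=H_{l_0}+\sum_{i<l<j,\ l\equiv j\ (\mathrm{mod}\ \sigma)}(f_l-E_l).
\]
Apply \eqref{eq:product} to the contraction $H_{l_0}$, with $l=i$, and to each $f_l-E_l$. For the latter, the induction hypothesis gives $\|P_Q(f_l-E_l)\|_\infty\le\|f_l-E_l\|_{(i)}\le(K+1)\varepsilon\rho(l-i)$. Summing with \eqref{eq:rho}, we obtain
\[
\|P_QE_j\|_2\le\big(1+C+C(K+1)\varepsilon\big)\,\varepsilon\rho(j-i),
\]
where $C$ depends only on $n$. The induction closes if $K=1+2C$ and $\varepsilon\le1/(K+1)$.

\emph{Step 5: The gain.} Fix $0\le i\le l$. Only the $E_j$ with $j\ge l-3$ contribute to $(\theta\circ(f-h))_l$. For these $j$, \eqref{eq:E} and \eqref{eq:rho} give $\|E_j\|_{(i)}\lesssim\varepsilon\rho(j-i)\lesssim\varepsilon2^{-3(j-l)/4}\rho(l-i)$. By \eqref{eq:thin}, we have $|\theta|\lesssim\min\{1,2^{j-l-\sigma}\}$ on the support of $(E_j)_l$. Hence
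\[
\frac{\|(\theta\circ(f-h))_l\|_{(i)}}{\rho(l-i)}\lesssim\varepsilon\sum_{s\ge-3}\min\{1,2^{s-\sigma}\}2^{-3s/4}\lesssim\varepsilon2^{-3\sigma/4}=2^{-\sigma/4}\|f\|_Y .
\]
It remains to choose $\sigma$ large, depending on $\eta$ and $n$.
\end{proof}

\begin{theorem}\label{thm:hardy}
Let $k\ge1$, and let $t$ be a matrix on $\ZZ^n$ such that
\[
\sum_{\lambda\in Q}\ \sum_{|\mu-\lambda|\le R}\big(|t_{\lambda\mu}|^2+|t_{\mu\lambda}|^2\big)\le(r/R)^2R^{2k}
\]
for all integers $1\le r\le R$ and all cubes $Q$ of side $r$. Then every matrix $a$ satisfies
\[
\sum_{\lambda,\mu}|a_{\lambda\mu}t_{\lambda\mu}|\le C_{n,k}\sum_{|\beta|\le k}\|\delta^\beta a\|_1,
\]
where $\|\cdot\|_1$ is the trace norm.
\end{theorem}
\begin{proof}
For a finitely supported matrix $b$, let
\[
\Theta(b)=\sup_{\|f\|_Y\le1}\sum_{\lambda,\mu}|\lambda-\mu|\,|b_{\lambda\mu}f_{\lambda\mu}|.
\]
This is finite, since $|f_{\lambda\mu}|\le\|f\|_Y$. Given $\|f\|_Y\le1$, restrict $f$ to the support of $b$ and change the phases of its entries so that $(\delta_1b)_{\lambda\mu}f_{\lambda\mu}\ge0$. With $h$ from Lemma \ref{lem:BB},
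\begin{align*}
\sum|(\delta_1b)_{\lambda\mu}f_{\lambda\mu}|&=\sum(\delta_1b)_{\lambda\mu}h_{\lambda\mu}+\sum|\lambda-\mu|\,b_{\lambda\mu}\,(\theta\circ(f-h))_{\lambda\mu}\\
&\le C_\eta\|\delta_1b\|_1+\eta\,\Theta(b).
\end{align*}
The same holds in each coordinate direction. Summing these $n$ estimates with $\eta=1/(2n)$ gives $\Theta(b)\lesssim\sum_i\|\delta_ib\|_1$.

Compressing $a$ to a cube does not increase $\|\delta^\beta a\|_1$, so we may assume that $a$ is finitely supported. The diagonal contributes at most $\sum|a_{\lambda\lambda}|\le\|a\|_1$. Let $f_{\lambda\mu}=|\lambda-\mu|^{-k}t_{\lambda\mu}$ for $\lambda\ne\mu$, and $f_{\lambda\lambda}=0$. The hypothesis gives $\|f_j\|_{(i)}\le2^k2^{i-j}$ for $i\le j$, so $\|f\|_Y\lesssim1$. Since $|\lambda-\mu|^{k-1}\le\sum_i|\lambda_i-\mu_i|^{k-1}$, we conclude that
\[
\sum_{\lambda\ne\mu}|a_{\lambda\mu}t_{\lambda\mu}|\lesssim\sum_i\Theta(\delta_i^{k-1}a)\lesssim\sum_{|\beta|=k}\|\delta^\beta a\|_1 .\qedhere
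\]
\end{proof}

\begin{theorem}\label{thm:tracesym}
If $\nu\ge2$, then \eqref{Sym} holds for $p=1$ and $k-m=d$.
\end{theorem}
\begin{proof}
Again we may take $m=0$. Let $A\in W^{d,1}(\HH)$, so that $\sym A\in L^2$. Let $h\in L^2\cap L^\infty$ with $\|h\|_\infty\le1$. By Lemma \ref{lem:spread}(1) and $\nu\ge2$, a fixed multiple of $t=[\op h]$ satisfies the hypothesis of Theorem \ref{thm:hardy} with $n=2d$ and $k=d$. Together with \eqref{eq:planch} and Lemma \ref{lem:der}, this gives
\[
|\jb{\sym A,h}|\le(2\pi)^d\sum|[A]_{\lambda\mu}t_{\lambda\mu}|\lesssim\|A\|_{W^{d,1}}.
\]
The supremum over all such $h$ is $\|\sym A\|_1$.
\end{proof}

\begin{remark}
Fulsche and van Luijk \cite[Sec.~5]{FvL} ask whether some $W^{k,p}(\HH)$ embeds into the operator modulation space $M^{p,1}(\HH)=\op^w(M^{p,1}(\RR^{2d}))$. One can take $k=2d$ for all $1\le p<\infty$. For $p>1$, this follows from Toft's inclusion $\sym^w(\TT^p)\subset M^{p,\max\{p,p'\}}$ \cite{Toft}, applied to the derivatives, and H\"older's inequality in the frequency variable. For $p=1$ that argument needs $k>2d$. However, Theorem \ref{thm:hardy} applies to a constant matrix $t$ when $k=n=2d$, and gives $\sum|[A]_{\lambda\mu}|\lesssim\|A\|_{W^{2d,1}}$. This proves the embedding, since the $g_\lambda\otimes g_\mu$ are bounded in $M^{1,1}(\HH)$ by \eqref{eq:packet}.
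\end{remark}

\section{Counterexamples at the critical order}\label{sec:counter}

It remains to prove the negative statements in the first and last rows of the table.

\begin{proposition}\label{prop:failone}
Let $p=1$. If $\kappa=1$, then \eqref{Op} fails for $k-m=1$. If $\nu=0$ or $d=1$, then \eqref{Sym} fails for $k-m=d$.
\end{proposition}
\begin{proof}
The case $\kappa=1$ means $d=1$ and $\Phi\in\{0,1\}$. Since $\op^\Phi(f)^*=\op^{I-\Phi}(\bar f)$, we may then assume $\Phi=0$.

Suppose that \eqref{Op} holds in this case with $k=m+1$. Choose $\vartheta\in C_c^\infty(\RR)$ equal to $1$ on $[0,1]$, and let
\[
f_0(x,\xi)=e^{-ix\xi}\vartheta(x)\vartheta(\xi)1_{\{x>\xi\}},\qquad f=\frac{(x-\xi)^m}{m!}f_0 .
\]
The derivatives of $f$ up to order $m+1$ are finite measures. By mollification and lower semicontinuity of the trace norm, $\op(\partial_x^mf)\in\TT^1$. The derivatives of $\partial_x^mf-f_0$ up to order $2$ are finite measures, so its quantization is trace class by Corollary \ref{cor:noncrit} and the same argument. Hence $\op(f_0)\in\TT^1$. Up to a constant and a Fourier transform, $\op(f_0)$ is the integral operator with kernel $\vartheta(x)\vartheta(\xi)1_{\{x>\xi\}}$. Its compression to $L^2[0,1]$ is the Volterra operator, whose $j$-th singular value is comparable to $1/j$. This is a contradiction.

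For \eqref{Sym}, we use the random operators $A$ of Lemma \ref{lem:sep}. The signs do not affect the trace norms of the $\delta^\beta a$, so Lemma \ref{lem:der} gives $\|A\|_{W^{m+d,1}}\lesssim\sum_{|\beta|\le m+d}\|\delta^\beta a\|_1$. The inclusion would therefore imply
\begin{equation}\label{eq:test}
\sum_{|\lambda-\mu|\ge C}|\lambda-\mu|^m|a_{\lambda\mu}|\lesssim\sum_{|\beta|\le m+d}\|\delta^\beta a\|_1
\end{equation}
for matrices with uniformly separated positions.

If $\nu=0$, take the single column $a_{\lambda0}=|\lambda|^{-m-2d}$, $1\le|\lambda|\le N$. Its positions are separated, as in Theorem \ref{thm:reflexive}. The left side of \eqref{eq:test} grows like $\log N$, while the right side is $O((\log N)^{1/2})$.

If $d=1$ and $\nu\ne0$, we may assume $\Phi=0$. The pair $\lambda=(i,i)$, $\mu=(j,j)$ then has position $z=(i,j)$. For such pairs with $1\le i,j\le N$ and $i\ne j$, let $a_{\lambda\mu}=(i-j)^{-m-1}$, and let all other entries vanish. The left side of \eqref{eq:test} grows like $N\log N$. Each $\delta^\beta a$ is an $N\times N$ matrix with zero diagonal and entries $(i-j)^{-l}$, where $0\le l\le m+1$. For $l=0$, this is the all-ones matrix minus the identity. For $l\ge1$, its operator norm is $O(1)$, by Hilbert's inequality or Schur's test. In each case the trace norm is $O(N)$, so \eqref{eq:test} fails.
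\end{proof}

\begin{proposition}\label{prop:failinfty}
Let $p=\infty$. Then \eqref{Op} fails for $k-m=d$, and \eqref{Sym} fails for $k-m=\kappa$. In both cases the norm estimate already fails for Schwartz symbols.
\end{proposition}
\begin{proof}
Let $k=m+d$, and suppose that $\|\op(\partial_1^mf)\|_\infty\lesssim\|f\|_{W^{k,\infty}}$ for $f\in\Sc(\RR^{2d})$. Take $A$ from Lemma \ref{lem:random} with $b_R(\zeta)=\chi(\zeta/R)\zeta_1^m\jb\zeta^{-k}$, where $\zeta_1$ is the first coordinate of $\zeta$. Here $\|b_R\|_2^2\asymp\log R$ for large $R$. By \eqref{eq:planch},
\[
|\jb{\partial_1^mf,\sym A}|\lesssim R^{2d}\sum_{|\beta|\le k}\|\partial^\beta f\|_\infty .
\]
The Hahn--Banach and Riesz theorems give $\partial_1^m\sym A=\sum_{|\beta|\le k}\partial^\beta\mu_\beta$, with measures $\mu_\beta$ of total variation $O(R^{2d})$. The multipliers $\chi(\zeta/R)\zeta^\beta\jb\zeta^{-k}$ satisfy Mikhlin's condition uniformly in $R$, so they are uniformly of weak type $(1,1)$. Applying them to $S_{2R}\mu_\beta\in L^1$, we get $\|b_R(D)\sym A\|_{L^{1,\infty}}\lesssim R^{2d}$. But Lemma \ref{lem:random} shows that this weak $L^1$ quasi-norm is $\gtrsim R^{2d}(\log R)^{1/2}$, a contradiction.

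Now let $k=m+\kappa$. Choose $\psi\in\Sc(\RR^{2d})$ with $\partial_1^m\psi(0)=1$, and let
\[
f_N=\sum_{j=1}^NR_j^{-m}\psi(R_j\,\cdot),
\]
with numbers $R_j\ge2^j$ still to be chosen. Then $\partial_1^mf_N(0)=N$. For $|\beta|<k$, Lemma \ref{lem:bump} gives $\|\op(\partial^\beta f_N)\|_\infty\lesssim\sum_jR_j^{-1}\le1$. For $|\beta|=k$, we have $\op(\partial^\beta f_N)=B+T_{R_N}$, where $B=\op(\partial^\beta f_{N-1})$ is compact and $T_R=R^\kappa\op((\partial^\beta\psi)(R\,\cdot))$. Since $\int\partial^\beta\psi=0$, Lemma \ref{lem:bump} implies $\|T_RB^*\|_\infty\to0$. Choose $R_N$ so large that $\|T_{R_N}B^*\|_\infty\le1$ for all $|\beta|=k$. Then
\[
\|B+T_{R_N}\|_\infty^2\le\|B\|_\infty^2+\|T_{R_N}\|_\infty^2+2\le\|B\|_\infty^2+C.
\]
By induction, $\|\op f_N\|_{W^{k,\infty}}\lesssim\sqrt N$, whereas $\|f_N\|_{W^{m,\infty}}\ge N$.
\end{proof}

Corollary \ref{cor:noncrit}, Theorems \ref{thm:reflexive}, \ref{thm:traceop} and \ref{thm:tracesym}, and Propositions \ref{prop:failone} and \ref{prop:failinfty} together prove the Main Theorem.

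We close by returning to Cordes' setting. Let $C^k(\HH)$ be the space of operators for which $z\mapsto\alpha_z(A)$ is $k$ times continuously differentiable in operator norm. It is a closed subspace of $W^{k,\infty}(\HH)$ which contains all bounded operators with band-limited or Schwartz symbols. The series in the proof of Corollary \ref{cor:noncrit} converge in norm, and Proposition \ref{prop:failinfty} only uses Schwartz symbols. So we obtain:

\begin{corollary}
Let $\Phi\in\RR^{d\times d}$ and $k,m\in\NN_0$. Then
\begin{align*}
\op^\Phi(C_b^k(\RR^{2d}))\subset C^m(\HH)&\iff k\ge m+d+1,\\
C^k(\HH)\subset\op^\Phi(C_b^m(\RR^{2d}))&\iff k\ge m+\rk\Phi+\rk(I-\Phi)+1 .
\end{align*}
\end{corollary}

\begin{thebibliography}{99}\small

\bibitem{Arsu1} G.~Arsu. On Schatten--von Neumann class properties of pseudo-differential operators. The Cordes--Kato method. \emph{J. Operator Theory}, 59:81--114, 2008.

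\bibitem{Arsu2} G.~Arsu. On Schatten--von Neumann class properties of pseudo-differential operators. Cordes' lemma. arXiv:math/0610397, 2006.

\bibitem{Boulkhemair} A.~Boulkhemair. $L^2$ estimates for Weyl quantization. \emph{J. Funct. Anal.}, 165:173--204, 1999.

\bibitem{Bourgain} J.~Bourgain. \emph{A Hardy inequality in Sobolev spaces}. Vrije Universiteit Brussel, 1981.

\bibitem{BB} J.~Bourgain and H.~Brezis. On the equation $\operatorname{div}Y=f$ and application to control of phases. \emph{J. Amer. Math. Soc.}, 16:393--426, 2003.

\bibitem{CW} R.~R.~Coifman and G.~Weiss. \emph{Transference Methods in Analysis}. CBMS Regional Conference Series 31, Amer. Math. Soc., 1977.

\bibitem{Cordes} H.~O.~Cordes. On pseudo-differential operators and smoothness of special Lie-group representations. \emph{Manuscripta Math.}, 28:51--69, 1979.

\bibitem{FvL} R.~Fulsche and L.~van Luijk. Heisenberg-smooth operators from the phase space perspective. arXiv:2410.00458, 2024.

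\bibitem{Grochenig} K.~Gr\"ochenig. Time-frequency analysis of Sj\"ostrand's class. \emph{Rev. Mat. Iberoam.}, 22:703--724, 2006.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis. \emph{Analysis in Banach Spaces, Volume I}. Springer, 2016.

\bibitem{KS} M.~Kobayashi and M.~Sugimoto. The inclusion relation between Sobolev and modulation spaces. \emph{J. Funct. Anal.}, 260:3189--3208, 2011.

\bibitem{Kolyada} V.~I.~Kolyada. On relations between moduli of continuity in different metrics. \emph{Trudy Mat. Inst. Steklov.}, 181:117--136, 1988. See also: On embedding theorems, in \emph{Nonlinear Analysis, Function Spaces and Applications}, Vol.~8, pages 35--94, Prague, 2007.

\bibitem{Lafleche} L.~Lafleche. On quantum Sobolev inequalities. \emph{J. Funct. Anal.}, 286(10), 2024.

\bibitem{Liu} J.~Liu. Quantitative Fourier restriction estimates for Weyl operators: Fourier-support dependence and lower bounds. arXiv:2607.13697, 2026.

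\bibitem{LS} F.~Luef and H.~J.~Samuelsen. Fourier restriction for Schatten class operators and functions on phase space. \emph{Int. Math. Res. Not.}, 2025.

\bibitem{LP} F.~Lust-Piquard. In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 303:289--292, 1986.

\bibitem{PW} A.~Pe{\l}czy\'nski and M.~Wojciechowski. Molecular decompositions and embedding theorems for vector-valued Sobolev spaces with gradient norm. \emph{Studia Math.}, 107:61--100, 1993.

\bibitem{Toft} J.~Toft. Continuity properties for modulation spaces, with applications to pseudo-differential calculus. I. \emph{J. Funct. Anal.}, 207:399--429, 2004.

\bibitem{Vybiral} J.~Vyb\'iral. A new proof of the Jawerth--Franke embedding. \emph{Rev. Mat. Complut.}, 21:75--82, 2008.

\bibitem{Werner} R.~Werner. Quantum harmonic analysis on phase space. \emph{J. Math. Phys.}, 25:1404--1411, 1984.

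\end{thebibliography}
\end{document}
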